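# A short proof of the Greenfeld–Lev theorem on spectral products with a convex polygon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greenfeld and Lev proved that if $A$ is a convex polygon and $B$ is a bounded measurable set, then $A\times B$ is spectral if and only if $A$ and $B$ are both spectral. We give a short, self-contained proof. It uses Parseval's identity and one geometric argument, in which a small disc slides along an edge of $A$. The proof applies to every spectrum of $A\times B$. It also covers an arbitrary finite measure in place of $B$, and a class of polytopes in higher dimensions.

## 1. Introduction

Write $e_\xi(x)=e^{2\pi i\langle \xi,x\rangle}$. A bounded measurable set $\Omega\subset\mathbb R^d$ of positive measure is *spectral* if there is a set $\Lambda\subset\mathbb R^d$, called a *spectrum*, such that $\{e_\lambda\}_{\lambda\in\Lambda}$ is an orthogonal basis of $L^2(\Omega)$. Throughout, $A$ and $B$ are bounded measurable sets of positive measure, and polygons are closed.

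**Theorem 1** (Greenfeld–Lev [4, Theorem 2.3]). *Let $A\subset\mathbb R^2$ be a convex polygon and let $B\subset\mathbb R^m$. Then $A\times B$ is spectral if and only if $A$ and $B$ are both spectral.*

The "if" part is immediate, since a tensor product of orthogonal bases is an orthogonal basis. The "only if" part is false for general sets $A$, by an example of Somlai (see [7, §1.2]).

### Previous work

The proof in [4] has four stages.

1. Iterated weak limits of spectra, together with a strengthened form of the symmetry theorem in [10], show that $A$ is centrally symmetric.
2. Asymptotics of $\widehat{\mathbf 1}_A$ from [3], and one more weak limit for each edge, produce a special spectrum.
3. A "window" adapted to this spectrum is constructed, and its area is compared with $|A|^{-1}$.
4. A packing and tiling theorem of Kolountzakis [6] gives the conclusion.

I know of no other proof of the whole theorem, but parts of it have other proofs.

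Kolountzakis, Lev and Matolcsi [8, Theorem 1.6] showed that if $A$ is a convex body in any dimension and $A\times B$ is spectral, then $A$ is spectral. They use the weak tiling theory of Lev and Matolcsi [11] and the Venkov–McMullen theorem; one step is simplified in [9]. Their theorem makes no assertion about $B$.

The case of an interval, and hence of a parallelogram, is due to Greenfeld and Lev [2], with a second proof in [6]. Kolountzakis, Lai, Lai and Li [7] and Zhou [13] extended it to measures whose Fourier zeros, together with the origin, form a group. That hypothesis fails for a centrally symmetric hexagon.

### What is new

We prove Theorem 1 without any of the four stages above, and without quoting any result on spectral sets or tilings. In particular, we do not need to know which polygons are spectral. After a few lines for parallelograms, we prove the following more precise statement.

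**Theorem 2.** *Let $A$ be a convex polygon other than a parallelogram, and let $\Lambda$ be any spectrum of $A\times B$. Then the edges of $A$ fall into opposite pairs $F_j,\ F_j+\tau_j$. Put*
$$M=\{k\in\mathbb R^2:\ \langle k,\tau_j\rangle\in\mathbb Z\text{ for all }j\}.$$

*(i) If $(u,v),(u',v')\in\Lambda$ and $u-u'\notin M$, then $\int_B e_{v-v'}=0$.*

*(ii) $M$ is a spectrum of $A$. If $W$ contains exactly one point of each coset of $M$, then $\{v:(w,v)\in\Lambda\text{ for some }w\in W\}$ is a spectrum of $B$.*

The new part is (i) and its proof, in Sections 3 and 4. Section 6 records extensions that the same proof gives.

Three known ideas enter, and we prove what we need of each.

- The passage from (i) to (ii), Lemma 3, is a case of Zhou's block decomposition [13, §2.3]; see also [2, 6, 7]. We give a short direct proof.
- The balanced measures of Section 3 are a variant of the weak tilings of [11]. Here they come directly from Parseval's identity.
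- The operator $T$ of Section 4 belongs to the group of local translations of Fuglede [1] and Pedersen [12].

**Notation.** $D_r$ is the open disc of radius $r$ about the origin. We write $(f\otimes g)(x,y)=f(x)g(y)$, so that $e_{(u,v)}=e_u\otimes e_v$. Inner products of such functions over $A\times B$ factor into an inner product over $A$ and one over $B$.

## 2. Splitting a spectrum

**Lemma 3.** *Let $\Lambda$ be a spectrum of $A\times B\subset\mathbb R^n\times\mathbb R^m$. Let $M$ be a subgroup of $\mathbb R^n$ such that*

*(a) $\int_A e_k=0$ for all $k\in M\setminus\{0\}$;*

*(b) $\int_B e_{v-v'}=0$ whenever $(u,v),(u',v')\in\Lambda$ and $u-u'\notin M$.*

*Let $W$ contain exactly one point of each coset of $M$. Then $M$ is a spectrum of $A$, and $\Gamma=\{v:(w,v)\in\Lambda\text{ for some }w\in W\}$ is a spectrum of $B$.*

*Proof.* The functions $e_k$, $k\in M$, are orthogonal on $A$ by (a). Suppose $f\in L^2(A)$ is orthogonal to all of them, and fix $(u,v)\in\Lambda$. Then $(fe_u)\otimes e_v$ is orthogonal to $e_{(u',v')}$ for every $(u',v')\in\Lambda$: use the first factor if $u'-u\in M$, and (b) otherwise. Hence $f=0$.

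Now take distinct points $(w,v),(w',v')\in\Lambda$ with $w,w'\in W$. Then $\int_Be_{v-v'}=0$, by (b) if $w\ne w'$, and by orthogonality on $A\times B$ if $w=w'$. So the exponentials with frequencies in $\Gamma$ are orthogonal on $B$. Let $V$ be their closed span.

Take any $(u,v)\in\Lambda$, let $w\in W$ represent the coset of $u$, and expand $e_w\otimes e_v$ in the basis given by $\Lambda$. The coefficient at $(u',v')$ vanishes by (b) if $u'-w\notin M$, and by (a) if $u'-w\in M\setminus\{0\}$. Only terms with $u'=w$ remain, so $e_v\in V$. Consequently, if $g\perp V$, then $1\otimes g$ is orthogonal to the whole basis, and $g=0$. ∎

**Proof of Theorem 1 for parallelograms.** The integral $\int_0^1e_\xi$ vanishes exactly when $\xi\in\mathbb Z\setminus\{0\}$. So for $A=[0,1]$ and $M=\mathbb Z$, conditions (a) and (b) hold for every spectrum. Thus if $[0,1]\times B$ is spectral, so is $B$. Applying this twice gives the same conclusion for $[0,1]^2\times B$. The square itself is spectral, and invertible affine maps preserve spectrality. This settles all parallelograms. ∎

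## 3. Sliding a disc along an edge

Let $A$ be a convex polygon. Call a positive Borel measure $\mu$ on $\mathbb R^2$ *balanced* if
$$\mu(A+t)=1\qquad\text{for every }t\in\mathbb R^2.$$

Let $F$ be an edge of $A$. Its *opposite face* $F'$ is the edge or vertex in which $A$ meets the other supporting line parallel to $F$. For $\delta>0$ put
$$Z_\delta=\{z\in\mathbb R^2:\ \operatorname{dist}(x+z,F')\le\delta\ \text{ for all }x\in F\}.$$
This is the set of translations that carry $F$ into $F'$ up to an error $\delta$. It is compact, possibly empty, and increases with $\delta$.

**Lemma 4.** *Suppose that some translate of $F'$ lies in the interior of $A$, and let $\delta>0$. Then for all sufficiently small $\varepsilon>0$, every balanced measure with $\mu(D_\varepsilon)=1$ satisfies $\mu(Z_\delta)\ge1$.*

The idea is to translate $A$ so that the disc $D_\varepsilon$ touches the edge $F$ from outside. The mass of the translate is then forced to lie near the opposite face. As the point of contact slides along $F$, this mass cannot leave the neighbourhood of that face.

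*Proof.* Choose $r>0$ such that $F'+D_r$ lies in a translate of $A$. It suffices to prove the lemma with $Z_{3\delta}$ in place of $Z_\delta$, and with $2\delta<r$. Choose a closed segment $F_0$ in the relative interior of $F$ with $F\subset F_0+D_\delta$. Let $R$ be the compact set $A\setminus(F'+D_\delta)$.

*Step 1: the choice of $\varepsilon$.* Let $x\in F_0$ and $y\in R$. Since $y\notin F'$, some point $w\in\operatorname{int}A$ is farther than $y$ from the line containing $F$. For small $s>0$, both $y+s(w-y)$ and $x+s(w-y)$ lie in $\operatorname{int}A$. For the first point this follows from convexity. For the second, $A$ coincides near $x$ with a half-plane, and $w-y$ points strictly into that half-plane.

Hence the open sets $(\operatorname{int}A+t)\times(\operatorname{int}A+t)$, $t\in\mathbb R^2$, cover the compact set $F_0\times R$. By Lebesgue's number lemma, all sufficiently small $\varepsilon\in(0,\delta)$ have the following property:
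$$\text{for all }x\in F_0\text{ and }y\in R,\text{ the set }\{x,y\}+D_{2\varepsilon}\text{ lies in a translate of }A.\tag{1}$$
Fix such an $\varepsilon$, and let $\mu$ be balanced with $\mu(D_\varepsilon)=1$.

*Step 2: mass near the opposite face.* We claim that
$$\mu(F'-x+D_{2\delta})\ge1\qquad\text{for every }x\in F_0.\tag{2}$$
Let $\nu$ be the outer unit normal at $F$, and put $t=-x-\varepsilon\nu$. Then $D_\varepsilon$ is disjoint from $A+t$ and is contained in $x+t+D_{2\varepsilon}$.

By (1), for each $y\in R$ there is a translate of $A$ containing both $D_\varepsilon$ and the disc $y+t+D_{2\varepsilon}$. All the mass of that translate lies in $D_\varepsilon$. So the second disc meets $A+t$ in a $\mu$-null set. Finitely many such discs cover $R+t$, and therefore $\mu(R+t)=0$. The unit mass of $A+t$ is thus carried by $F'+t+D_\delta\subset F'-x+D_{2\delta}$. This proves (2).

*Step 3: sliding.* By the choice of $r$, we have $\mu(F'-x+D_r)\le1$. Together with (2), this shows that for each $x\in F_0$ the open set
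$$\{z:\ 2\delta<\operatorname{dist}(x+z,F')<r\}$$
is $\mu$-null, and hence disjoint from $\operatorname{supp}\mu$. In other words, for each $z\in\operatorname{supp}\mu$, the continuous function $x\mapsto\operatorname{dist}(x+z,F')$ on $F_0$ takes no value in $(2\delta,r)$.

Fix $x_0\in F_0$, and let $z\in\operatorname{supp}\mu\cap(F'-x_0+D_{2\delta})$. The function is then less than $2\delta$ at $x_0$. Since $F_0$ is connected, it is at most $2\delta$ on all of $F_0$, and so $z\in Z_{3\delta}$. By (2), the set of these $z$ has measure at least $1$. ∎

## 4. From sliding to orthogonality

We write $|F|$ for the length of a face, so a vertex has length $0$.

**Proposition 5.** *Let $A$ be a convex polygon and $\Lambda$ a spectrum of $A\times B$. Let $F$ be an edge of $A$ with opposite face $F'$. Suppose that $|F'|\le|F|$ and that some translate of $F'$ lies in $\operatorname{int}A$. Then $F'=F+\tau$ for some $\tau$, and*
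$$\int_Be_{v-v'}=0\quad\text{whenever }(u,v),(u',v')\in\Lambda\text{ and }\langle u-u',\tau\rangle\notin\mathbb Z .$$

*Proof.* For an open set $O\subset A$, let $H(O)$ be the closed subspace of $L^2(A\times B)$ consisting of the functions that vanish outside $O\times B$.

*Step 1: balanced measures.* Let $f=\sum_{\lambda\in\Lambda}c_\lambda e_\lambda$ be a unit vector in $L^2(A\times B)$. A translation multiplies each $e_\lambda$ by a constant of modulus one. So by Parseval's identity, for every $t\in\mathbb R^2$ the same series converges in $L^2((A+t)\times B)$ to a function of norm $1$.

Every bounded set in $\mathbb R^2$ is covered by finitely many translates of $A$. The series therefore defines an extension $\tilde f$ of $f$ to $\mathbb R^2\times B$, and the measure
$$\mu_f(E)=\int_{E\times B}|\tilde f|^2$$
is balanced.

Let $p\in\operatorname{int}A$ and $\delta>0$. Lemma 4, applied to the measure $E\mapsto\mu_f(p+E)$, shows that for all sufficiently small $\varepsilon>0$,
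$$\mu_f(p+Z_\delta)\ge1\qquad\text{for every unit vector }f\in H(p+D_\varepsilon).\tag{3}$$

*Step 2: the vector $\tau$.* Such unit vectors exist, so every $Z_\delta$ is nonempty. These nested compact sets have a common point $\tau$, and then $F+\tau\subset F'$. Since $|F'|\le|F|$, we get $F'=F+\tau$. Moreover,
$$Z_\delta\subset\tau+\overline{D_\delta}.\tag{4}$$
Indeed, given $z$, choose $x\in F$ maximizing $\langle x,z-\tau\rangle$. Then $\operatorname{dist}(x+z,F+\tau)\ge|z-\tau|$.

*Step 3: an operator that preserves supports.* Define a unitary operator $T$ on $L^2(A\times B)$ by
$$Te_{(u,v)}=e_u(\tau)\,e_{(u,v)},\qquad (u,v)\in\Lambda .$$
Comparing series gives $Tf(x,y)=\tilde f(x+\tau,y)$. We claim that $T$ maps $H(O)$ into itself for every open $O\subset A$.

Given $p\in O$, choose $\delta$ with $p+\overline{D_\delta}\subset O$, and then choose $\varepsilon_p<\delta$ for which (3) holds. For every unit vector $f\in H(p+D_{\varepsilon_p})$, (4) and (3) give
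$$\int_{O\times B}|Tf|^2=\mu_f(O+\tau)\ge\mu_f(p+Z_\delta)\ge1=\|Tf\|^2 .$$
Hence $Tf\in H(O)$. Countably many of the discs $p+D_{\varepsilon_p}$ cover $O$, so the spaces $H(p+D_{\varepsilon_p})$ span a dense subspace of $H(O)$. The claim follows.

*Step 4: orthogonality.* Let $\lambda=(u,v)$ and $\lambda'=(u',v')$ be points of $\Lambda$ with $e_{u-u'}(\tau)\ne1$. Choose an open disc $O\subset A$ so small that $\int_Oe_{u-u'}\ne0$.

By Step 3, $T$ preserves both $H(O)$ and its orthogonal complement $H(\operatorname{int}A\setminus\overline O)$. So $T$ commutes with the orthogonal projection $P$ onto $H(O)$, which is multiplication by $\mathbf 1_{O\times B}$. Therefore
$$\langle Pe_\lambda,e_{\lambda'}\rangle=\langle PTe_\lambda,Te_{\lambda'}\rangle=e_{u-u'}(\tau)\,\langle Pe_\lambda,e_{\lambda'}\rangle .$$
It follows that
$$0=\langle Pe_\lambda,e_{\lambda'}\rangle=\int_Oe_{u-u'}\cdot\int_Be_{v-v'},$$
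and the first factor is nonzero. ∎

## 5. Proof of Theorems 1 and 2

Parallelograms were treated in Section 2, so it remains to prove Theorem 2. Let $A$ be a convex polygon other than a parallelogram, and let $\Lambda$ be a spectrum of $A\times B$.

Take any edge and its opposite face, and name them $F,F'$ so that $|F'|\le|F|$. Then $F$ is an edge. We check that a translate of $F'$ lies in $\operatorname{int}A$. In suitable affine coordinates,
$$A=\{(s,h):\ 0\le h\le1,\ a(h)\le s\le b(h)\},$$
where $s$ measures length in the direction of $F$, the faces $F$ and $F'$ are at heights $0$ and $1$, the function $a$ is convex, and $b$ is concave. Thus
$$b(\tfrac12)-a(\tfrac12)\ \ge\ \tfrac12\bigl(|F|+|F'|\bigr)\ \ge\ |F'|.$$
Equality throughout would force $a$ and $b$ to be affine and $|F|=|F'|$, making $A$ a parallelogram. So the open chord at height $\frac12$, which lies in $\operatorname{int}A$, is longer than $F'$ and contains a translate of it.

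Proposition 5 therefore applies to every such pair. It shows that the edges fall into opposite pairs $F_j,\ F_j+\tau_j$, and it gives assertion (i) of Theorem 2. This is condition (b) of Lemma 3.

To check condition (a), let $\nu_j$ be the outer unit normal at $F_j$. For $k\in M$, the divergence theorem gives
$$2\pi i\,k\int_Ae_k=\int_A\nabla e_k=\sum_j\nu_j\,\bigl(1-e_k(\tau_j)\bigr)\int_{F_j}e_k\,ds=0 .$$
So (a) holds, and Lemma 3 gives assertion (ii). This proves Theorem 2, and with it Theorem 1. ∎

## 6. Further consequences

Nothing in this section is needed for Theorem 1.

**The shape of $A$.** The proof in [4] also shows that the polygon in Theorem 2 is a centrally symmetric hexagon. This follows quickly here as well.

Opposite edges are translates of each other, so $A$ is centrally symmetric. Put its centre at the origin, and list its $2N$ vertices $p_j$ cyclically, so that $p_{j+N}=-p_j$. The translations between opposite edges are $\pm(p_j+p_{j+1})$. Hence every $e_k$ with $k\in M$ has period $p_2-p_0$.

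Suppose $N\ge4$. Then $q=\frac12(p_2-p_0)=\frac12(p_2+p_N)$ is the midpoint of a diagonal, so $\pm q\in\operatorname{int}A$. For small $\varepsilon$, the nonzero function $\mathbf 1_{q+D_\varepsilon}-\mathbf 1_{-q+D_\varepsilon}\in L^2(A)$ is orthogonal to every $e_k$, $k\in M$. This contradicts Theorem 2(ii). Since $A$ is not a parallelogram, $N=3$.

Taking $B=[0,1]$ recovers the result of Iosevich, Katz and Tao [5] that a spectral convex polygon is a parallelogram or a centrally symmetric hexagon.

**Measures and higher dimensions.** A finite measure $\sigma$ is called spectral if $L^2(\sigma)$ has an orthogonal basis of exponentials.

**Theorem 6.** *Let $A$ be either a convex polygon, or a convex polytope in $\mathbb R^n$ each of whose facets has a translate in $\operatorname{int}A$. Let $\sigma$ be a nonzero finite positive Borel measure on $\mathbb R^m$. Then $(\mathbf 1_A\,dx)\times\sigma$ is spectral if and only if $A$ and $\sigma$ are both spectral.*

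*Proof.* We never translated or localized in the second variable. So integration over $B$ can be replaced throughout by integration against $\sigma$.

In $\mathbb R^n$, read "facet", "hyperplane", "half-space", "ball" and "$(n-1)$-dimensional volume" for "edge", "line", "half-plane", "disc" and "length". In Lemma 4, take $F_0$ to be a copy of $F$ shrunk slightly towards a relative interior point. Sections 3 and 4 are otherwise unchanged.

Every proper face lies in a facet, so by hypothesis it has a translate in $\operatorname{int}A$. This replaces the chord argument in Section 5, and the rest of that section is unchanged. ∎

For example, the hypothesis holds for the truncated octahedron
$$\{x\in\mathbb R^3:\ \max_i|x_i|\le2,\ \ |x_1|+|x_2|+|x_3|\le3\}.$$
Each of its facets, translated so that its centre is at the origin, satisfies $\max_i|x_i|\le1$ and $\sum_i|x_i|\le2$.

Theorem 6 thus answers [4, Problem 8.1] for this class of polytopes. It does not settle that problem for all convex polytopes.
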